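\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Gb}{\overline{G}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumptions}{Assumptions}

\title{A Short Proof of the Diffusion Limit for\\ Delayed-Acceptance Random Walk Metropolis Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sherlock, Thiery and Golightly showed that, in high dimensions, one coordinate of the delayed-acceptance pseudo-marginal random walk Metropolis algorithm behaves like a Langevin diffusion. Their argument expands the generator of the chain and averages out the fast pseudo-marginal noise on an intermediate time scale.

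We give a short pathwise proof under the same assumptions. A maximal inequality for reversible chains is applied twice. It shows that the coordinate follows an Euler scheme run on a random clock, and that this clock is asymptotically linear. Gronwall's inequality then gives the theorem, in the stronger form of uniform convergence in probability under an explicit coupling.
\end{abstract}

\emph{Keywords}: Markov chain Monte Carlo, Delayed acceptance, Pseudo-marginal MCMC, Diffusion limit, Reversibility.

\section{Introduction}

When a posterior density is costly to evaluate, a Metropolis--Hastings algorithm can save time by testing each proposal against a cheap approximation before looking at the posterior itself. This is delayed acceptance \cite{CF,BGLR}. When the density can only be estimated without bias, the pseudo-marginal method \cite{Bea,AR} substitutes the estimate and still has the correct marginal distribution. Combining both devices with Gaussian random walk proposals gives the delayed-acceptance pseudo-marginal random walk Metropolis (DAPsMRWM) algorithm.

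The tuning theory of Sherlock, Thiery and Golightly for this algorithm rests on a diffusion limit \cite[Theorem 4.1]{STG}. For a product target in dimension $d$, the first coordinate of the stationary chain, accelerated by a factor $d$, converges to a Langevin diffusion. Two features make this harder than the classical theorem of \cite{RGG}. The error in the cheap approximation contributes to the one-step drift at leading order. Moreover, both the drift and the acceptance probability depend on the current noise in the estimate, which fluctuates much faster than the coordinate does. In this article we deal with both features by the same elementary consequence of reversibility.

\subsection{Contributions}

We prove the theorem of \cite{STG} without additional hypotheses and without relying on any result of that article. The main tool is the following principle (Lemma \ref{lem.max}). Along a stationary reversible chain, the conditional mean of an \emph{antisymmetric} function of two successive states accumulates like a martingale: $n$ terms contribute order $\sqrt n$, rather than $n$, times the $L^2$ norm of the function.

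The principle is used for two purposes. {\bf(1)} It lets us replace the acceptance probability by the product of a factor involving only the first coordinate and a factor involving only the other variables. The drift then comes from a one-dimensional Taylor expansion, and the first coordinate follows an Euler scheme that advances whenever the other variables, on their own, would accept. {\bf(2)} It shows that these events have a deterministic limiting frequency, so the noise averages out.

As a result there is no need for subsampling, Stein's identity, auxiliary noise chains, convergence theorems for generators or a tightness argument. Beyond elementary analysis we use only the strong law of large numbers and Doob's inequality, $\|\max_{k\le n}|M_k|\,\|_2\le2\|M_n\|_2$ for a square-integrable martingale $M$.

\section{Delayed-acceptance random walks}

\subsection{The algorithm}

Let $\pi^{(d)}$ be a positive density on $\RR^d$. Write its cheap approximation as $\pi^{(d)}(\bx)\exp\{s^{(d)}(\bx)\}$ and its unbiased estimate as $\pi^{(d)}(\bx)e^{w}$. From the state $y=(\bx,w)$ the algorithm proposes $y^*=(\bx^*,w^*)$, where $\bx^*=\bx+\lambda\bZ$ for a standard Gaussian vector $\bZ$ and $w^*$ is the noise in a fresh estimate. Put
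\[
q=\log\pi^{(d)}(\bx^*)-\log\pi^{(d)}(\bx),\qquad s=s^{(d)}(\bx^*)-s^{(d)}(\bx),\qquad F(u)=1\wedge e^u .
\]
The proposal passes the first test with probability $F(q+s)$, and then the second with probability $F(w^*-w-s)$. Equivalently, it is accepted when an independent uniform variable $U$ on $[0,1]$ is at most
\begin{equation}\label{eq.alpha}
\alpha(y,y^*)=F(q+s)\,F(w^*-w-s).
\end{equation}

Call a positive function $g(y,y^*)$ \emph{balanced} if $\pi^{(d)}(\bx)\,e^w g(y,y^*)$ is symmetric in $(y,y^*)$. Since $F(-u)=e^{-u}F(u)$, a product $F(u_1)\cdots F(u_m)$ is balanced whenever the $u_j(y,y^*)$ are antisymmetric and sum to $q+w^*-w$. In particular $\alpha$ is balanced. We shall twice use the fact that \emph{the ratio of two balanced functions is symmetric}.

\subsection{Earlier work on diffusion limits}

The generator method of \cite{RGG} was extended to the pseudo-marginal random walk in \cite{STRR} by a homogenisation argument, and this is the route taken in \cite{STG}. There the chain is subsampled on an intermediate scale, its drift is computed by Stein's identity and simplified by a symmetry calculation, and the noise is compared with three auxiliary processes. Convergence and compactness criteria from \cite{EK} are then applied, and finally the subsampling is removed. We know of no other proof for the DAPsMRWM.

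For the plain random walk there are several alternatives. The regularity conditions are weakened in \cite{DLMR}, and in \cite{ZBK} reversibility is exploited through Mosco convergence of Dirichlet forms. Recently, symmetry has been used in \cite{DSZ} to obtain limiting acceptance rates and jump distances for a wide class of proposals. Closest to our final step are \cite{MPS,PST}, which view the chain as a perturbed Euler scheme and conclude by continuity of the solution map.

Our other ingredients also have precedents. Leaving the first coordinate out of the acceptance probability goes back to \cite{RGG}. Factorised acceptance probabilities are studied in \cite{BGLR}, and serve as a comparison for pseudo-marginal chains in \cite{DPDK}. Lemma \ref{lem.max} is a form of a standard estimate in the theory of \cite{KV,DFGW}. It is proved by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}; see \cite{LPP} for a discrete-time treatment. What we believe to be new is the way these ingredients are combined, through the antisymmetric functions \eqref{eq.G1} and \eqref{eq.G2}.

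\section{High dimensional regime}

This section recalls the setting of \cite{STG}.

\subsection{Target and deterministic approximation}

Let $\pi$ be a positive density on $\RR$ and write $\ell=\log\pi$. For a measurable function $\cS:\RR\times[0,1]\to\RR$, set
\[
\pi^{(d)}(\bx)=\prod_{i=1}^d\pi(x_i),\qquad s^{(d)}(\bx)=\sum_{i=1}^d\cS(x_i,\gamma_i).
\]
Here $\gamma=(\gamma_i)_{i\ge1}$ is a fixed realisation of an i.i.d.\ sequence of uniform variables on $[0,1]$. Primes on $\cS$ denote derivatives in its first argument.

\begin{assumptions}\label{ass.reg}
The functions $\ell$ and $\cS(\cdot,u)$, $u\in[0,1]$, are three times differentiable. The derivatives $\ell'',\ell''',\cS',\cS'',\cS'''$ are bounded, and $I^2=\int(\ell')^2\pi$ is finite.
\end{assumptions}

Note that $I>0$, since $\pi$ cannot be constant. For a fixed $\mu>0$, the proposal scale and its square are
\[
\lambda=\mu\,d^{-1/2}/I,\qquad h=\lambda^2 .
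\]
With $X\sim\pi$ and an independent uniform variable $\Gamma$, define
\[
\beta_1=\EE[\cS''(X,\Gamma)]/I^2,\qquad \beta_2^2=\EE[\cS'(X,\Gamma)^2]/I^2 .
\]

\subsection{Stochastic approximation}

\begin{assumptions}\label{ass.noise}
The proposed noise $W^*$ is independent of the current state and of $\bZ$. Its law $\pi_{W^*}$ on $\RR$ does not depend on $d$, and $\EE[e^{W^*}]=1$.
\end{assumptions}

We do not require $\pi_{W^*}$ to have a density; $W^*=0$ gives delayed acceptance with an exactly known target. Let $\pi_W(dw)=e^w\pi_{W^*}(dw)$. Because $\alpha$ is balanced, the chain $Y_k=(\bX_k,W_k)$ is reversible with respect to $\pi^{(d)}\otimes\pi_W$, and we always start it from this law. Step $k$ is driven by $\omega_k=(\bZ_k,W_k^*,U_k)$, and the $\omega_k$ are i.i.d.\ and independent of $Y_0$. We write $Y_k^*$ for the proposal, $X_{k,1}$ for the first coordinate of $\bX_k$, and $\EE_y$ for expectation given $Y_0=y$. Dependence on $d$ is mostly left implicit.

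\section{Asymptotic analysis}

Assumptions \ref{ass.reg} and \ref{ass.noise} are in force from now on, and a horizon $T>0$ is fixed. The results of this section are proved in Appendices \ref{sec.proofs} and \ref{sec.technical}. The first, which is Lemma 4.1 of \cite{STG}, identifies the limiting acceptance rate.

\begin{lem}\label{lem.gauss}
For almost every $\gamma$, and almost every realisation $(x_i)_{i\ge1}$ of an i.i.d.\ sequence with law $\pi$, the pair $(q,s)$ for a proposal made from $\bx=(x_1,\dots,x_d)$ converges in distribution, as $d\to\infty$, to
\[
\begin{bmatrix}Q\\S\end{bmatrix}\sim
\mathbf N\left(\frac{\mu^2}{2}\begin{bmatrix}-1\\ \beta_1\end{bmatrix},\;
\mu^2\begin{bmatrix}1&-\beta_1\\-\beta_1&\beta_2^2\end{bmatrix}\right).
\]
\end{lem}

Taking $(Q,S)$, $W\sim\pi_W$ and $W^*\sim\pi_{W^*}$ independent, define
\begin{equation}\label{eq.a}
a(w)=\EE[F(Q+S)F(W^*-w-S)],\qquad \alpha_{12}=\EE[a(W)],\qquad J(\mu)=\alpha_{12}\,\mu^2/I^2 .
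\end{equation}
The second lemma is the principle described in the introduction.

\begin{lem}\label{lem.max}
Let $\eps_k=\eps(Y_k,\omega_k)$ for a measurable function $\eps$, and let $G$ be measurable with $G(y,y^*)=-G(y^*,y)$. If $\eps_0$ and $G_0=G(Y_0,Y_1)$ are square integrable, then for all $n$
\[
\EE\max_{k\le n}\Big|\sum_{j<k}\eps_j\Big|
\;\le\;2\sqrt n\,\|\eps_0\|_2+4\sqrt n\,\|G_0\|_2+n\,\big\|\EE[\eps_0-G_0\mid Y_0]\big\|_1 .
\]
\end{lem}

\subsection{Limiting acceptance frequency}

Let $q_1=\ell(x_1^*)-\ell(x_1)$ and $s_1=\cS(x_1^*,\gamma_1)-\cS(x_1,\gamma_1)$ be the contributions of the first coordinate to $q$ and $s$. Deleting them from \eqref{eq.alpha} gives
\[
\alpha^-(y,y^*)=F(q+s-q_1-s_1)\,F(w^*-w-s+s_1),
\]
which involves neither $x_1$ nor $x_1^*$. Our clock counts the steps that this rule would accept:
\[
A_k=\one\{U_k\le\alpha^-(Y_k,Y_k^*)\},\qquad N_k=\sum_{j<k}A_j .
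\]
The chain itself still moves according to $\alpha$.

\begin{prop}\label{prop.clock}
For almost every $\gamma$ we have $\EE\max_{k\le dT}|N_k-k\alpha_{12}|=o(d)$.
\end{prop}

\subsection{Approximation by an Euler scheme}

Up to a small cumulative error, the first coordinate takes one Euler step of length $h$ for the Langevin equation at each tick of the clock.

\begin{prop}\label{prop.euler}
Define $e_k$ by
\begin{equation}\label{eq.euler}
X_{k,1}=X_{0,1}+\sum_{j<k}A_j\Big\{\frac h2\,\ell'(X_{j,1})+\lambda Z_{j,1}\Big\}+e_k .
\end{equation}
Then $\EE\max_{k\le dT}|e_k|=O(d^{-1/4})$ for every $\gamma$.
\end{prop}

The proof replaces $\alpha$ by a factorised acceptance probability. This changes the conditional mean of a step by $O(1/d)$, which is the order of the drift itself. The change is, however, the conditional mean of an antisymmetric function, so its total over $dT$ steps is only $O(d^{-1/2})$.

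\subsection{Diffusion limit}

Set $V^{(d)}(t)=X_{\lfloor dt\rfloor,1}$ for the chain in dimension $d$.

\begin{thm}\label{thm.main}
Let Assumptions \ref{ass.reg} and \ref{ass.noise} hold. For almost every $\gamma$, the stationary DAPsMRWM chains in all dimensions can be realised on one probability space, together with a solution of
\begin{equation}\label{eq.sde}
dV_t=\tfrac12J(\mu)\,\ell'(V_t)\,dt+J(\mu)^{1/2}\,dB_t,\qquad V_0\sim\pi,
\end{equation}
driven by a standard Brownian motion $B$, in such a way that
\[
\sup_{t\le T}|V^{(d)}(t)-V_t|\to0\quad\text{in probability as }d\to\infty .
\]
In particular, $V^{(d)}$ converges weakly to $V$ in the Skorokhod space $D([0,T],\RR)$.
\end{thm}

The last assertion is Theorem 4.1 of \cite{STG}. By dominated convergence it also holds when $\gamma$ is averaged over rather than fixed.

\section{Discussion}

The proof separates the form of the limit from its speed. Proposition \ref{prop.euler} produces the Langevin equation without using the Gaussian limit, the third derivatives or the distribution of $\gamma$. These enter only through Proposition \ref{prop.clock}, which fixes the speed $J(\mu)$. Since $F$ is never differentiated, no special treatment is needed when the covariance in Lemma \ref{lem.gauss} is singular or the noise has atoms. Taking $\cS=0$, and then also $W^*=0$, gives the pseudo-marginal and the classical limits under the present assumptions.

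Stationarity, which is also assumed in \cite{STG}, is essential to Lemma \ref{lem.max}, so the argument does not describe the transient phase. We have not sought a rate in Proposition \ref{prop.clock}.

\appendix

\section{Proofs}\label{sec.proofs}

Throughout, $n=\lfloor dT\rfloor$, so that $nh\le T_*:=T\mu^2/I^2$. Constants $C$ depend only on $\pi,\cS,\mu,T$. We write $u^+=\max(u,0)$ and $u^-=\max(-u,0)$ for real $u$. For a proposal from $y$, put
\[
\delta=x_1^*-x_1=\lambda Z_1,\qquad b=\ell'(x_1),\qquad c=\cS'(x_1,\gamma_1),\qquad \eta=|q_1+s_1|+|s_1| .
\]
By Taylor's theorem,
\begin{equation}\label{eq.taylor}
|q_1-b\delta|+|s_1-c\delta|\le C\delta^2 .
\end{equation}
Hence $\eta\le C(1+|b|)|\delta|+C\delta^2$. Also, $F$ is $1$-Lipschitz with values in $(0,1]$. It follows that
\begin{equation}\label{eq.moments}
|\alpha-\alpha^-|\le\eta,\qquad\qquad \EE_y\big[|\delta|^j\eta^m\big]\le C\lambda^{j+m}(1+b^2)\quad\text{for }j,m\in\{0,1,2\}.
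\end{equation}
At stationarity $\EE[b^2]=I^2<\infty$. Finally, an antisymmetric $G$ vanishes on the diagonal, so rejections do not contribute to $G_0$ and
\begin{equation}\label{eq.Gmean}
\EE_y[G_0]=\EE_y\big[G(y,Y_0^*)\,\alpha(y,Y_0^*)\big].
\end{equation}

\subsection{Proof of Lemma \ref{lem.gauss}}

We include the usual Taylor argument for completeness. With $f_i=\ell$ or $f_i=\cS(\cdot,\gamma_i)$,
\[
\sum_{i=1}^d\{f_i(x_i+\lambda Z_i)-f_i(x_i)\}=\lambda\sum_{i=1}^df_i'(x_i)Z_i+\frac h2\sum_{i=1}^df_i''(x_i)+r,
\]
where $|r|\le\frac h2|\sum_if_i''(x_i)(Z_i^2-1)|+C\lambda^3\sum_i|Z_i|^3$. Thus $\EE|r|\le C(h\sqrt d+\lambda^3d)\to0$, and up to a negligible error $(q,s)$ is exactly Gaussian. By the strong law of large numbers for the pairs $(x_i,\gamma_i)$ and Fubini's theorem, for almost every $\gamma$ and $(x_i)$ its mean and covariance converge to
\[
\frac{\mu^2}{2I^2}\,\EE\begin{bmatrix}\ell''\\ \cS''\end{bmatrix}
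\qquad\text{and}\qquad
\frac{\mu^2}{I^2}\,\EE\begin{bmatrix}(\ell')^2&\ell'\cS'\\ \ell'\cS'&(\cS')^2\end{bmatrix},
\]
with all functions evaluated at $(X,\Gamma)$. For $f=\ell'$ or $f=\cS'(\cdot,u)$, both $f\pi$ and $(f\pi)'=(f'+f\ell')\pi$ are integrable, so the latter has integral zero. This gives $\EE[\ell'']=-I^2$ and $\EE[\ell'\cS']=-\beta_1I^2$, as required. \qed

\subsection{Proof of Proposition \ref{prop.clock}}

The function $\psi=e^{w^*}F(q)/\EE[F(Q)]$ is balanced, so $\psi/\alpha$ is symmetric. For fixed $L>0$, we apply Lemma \ref{lem.max} to $\eps_k=A_k-\alpha_{12}$ and the antisymmetric function
\begin{equation}\label{eq.G1}
G(y,y^*)=\{a(w)-a(w^*)\}\,\min(L,\psi/\alpha).
\end{equation}
Since $|\eps_0|\le1$ and $|G|\le L$, the first two terms of the bound are $O(\sqrt d)$. For the third, \eqref{eq.Gmean} gives
\[
\EE_y[\eps_0-G_0]=\EE_y[\alpha^--\alpha]+\EE_y\big[\alpha-\alpha_{12}-\{a(w)-a(W^*)\}\min(L\alpha,\psi)\big].
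\]
The first term on the right is $O(\lambda)$ in $L^1$, by \eqref{eq.moments}. In the second, the integrand is a function of $(q,s,w,W^*)$ that is bounded by $1+L$ and continuous in $(q,s)$. Take the coordinates of $\bX_0$, for all $d$, from one i.i.d.\ sequence. By Lemma \ref{lem.gauss} and dominated convergence, the second term then converges in $L^1$ to the same expression with $(Q,S)$ in place of $(q,s)$.

Write $\alpha_\infty$ and $\psi_\infty$ for $\alpha$ and $\psi$ after this substitution. We have $\EE[\psi_\infty\mid W^*]=e^{W^*}$, and $\pi_W(dw)=e^w\pi_{W^*}(dw)$. Hence \eqref{eq.a} gives, for each $w$,
\[
\EE[\alpha_\infty]-\alpha_{12}=a(w)-\alpha_{12}=\EE\big[\{a(w)-a(W^*)\}\,\psi_\infty\big].
\]
The limit of the second term is therefore $\EE[\{a(w)-a(W^*)\}(\psi_\infty-L\alpha_\infty)^+]$. Averaging over $w\sim\pi_W$, we obtain
\[
\limsup_{d\to\infty}\;\frac1d\,\EE\max_{k\le n}|N_k-k\alpha_{12}|\;\le\;T\,\EE\big[(\psi_\infty-L\alpha_\infty)^+\big].
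\]
As $\alpha_\infty>0$ and $\psi_\infty$ is integrable, the right-hand side tends to zero as $L\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop.euler}}

Let $\theta=F(q_1+s_1)F(-s_1)$ be the delayed-acceptance probability of the first coordinate on its own. We first compute the drift that it generates. We have $\theta=e^{-u}$ with $u=(q_1+s_1)^-+s_1^+\in[0,\eta]$, so \eqref{eq.taylor} gives
\[
\big|\theta-1+\{(b+c)\delta\}^-+\{c\delta\}^+\big|\le\eta^2/2+C\delta^2 .
\]
By the symmetry of $\delta$, $\EE[\delta\,(t\delta)^\pm]=\pm th/2$ for every real $t$. Multiplying by $\delta$ and using \eqref{eq.moments}, we see that $c$ cancels:
\begin{equation}\label{eq.drift}
\big|\EE_y[\delta\theta]-hb/2\big|\le C\lambda^3(1+b^2).
\end{equation}

The product $\theta\alpha^-$ is balanced, so the function
\begin{equation}\label{eq.G2}
G(y,y^*)=(x_1^*-x_1)\Big(1-\frac{\theta\alpha^-}{\alpha}\Big)
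\end{equation}
is antisymmetric. Applying the elementary inequalities $F(u)F(v)\le F(u+v)\le e^{|v|}F(u)F(v)$ to each factor of $\alpha$ shows that $e^{-\eta}\le\theta\alpha^-/\alpha\le1$. Thus $|G|\le|\delta|\eta$, and \eqref{eq.moments} gives $\|G_0\|_2\le C\lambda^2$.

We apply Lemma \ref{lem.max} to this $G$ and to $\eps_k=e_{k+1}-e_k$. By \eqref{eq.euler},
\[
\eps_0=\delta\,\big(\one\{U_0\le\alpha\}-A_0\big)-A_0\,hb/2 .
\]
Given the proposal, the two indicators differ with probability $|\alpha-\alpha^-|\le\eta$. Hence
\[
\|\eps_0\|_2^2\le2\,\EE[\delta^2\eta]+h^2I^2/2\le C\lambda^3 .
\]
Given $Y_0=y$, the pair $(\delta,\theta)$ depends only on $Z_1$, and so is independent of $(A_0,\alpha^-)$. Together with \eqref{eq.Gmean}, this gives
\[
\EE_y[\eps_0]=\EE_y[\delta\alpha]-\EE_y[\alpha^-]\,hb/2,\qquad
\EE_y[G_0]=\EE_y[\delta\alpha]-\EE_y[\alpha^-]\,\EE_y[\delta\theta].
\]
The true drift $\EE_y[\delta\alpha]$ cancels in the difference, and \eqref{eq.drift} yields $\|\EE[\eps_0-G_0\mid Y_0]\|_1\le C\lambda^3$. Therefore
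\[
\EE\max_{k\le n}|e_k|\le C\big(\sqrt n\,\lambda^{3/2}+\sqrt n\,\lambda^2+n\lambda^3\big)=O(d^{-1/4}).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm.main}}

Fix $\gamma$ for which Proposition \ref{prop.clock} holds, and put $\tau_k=hN_k\le kh$.

\subsubsection{The proposals selected by the clock are Brownian increments}

Take a standard Brownian motion $\overline B$, an i.i.d.\ sequence $(X_{0,i})_{i\ge1}$ with law $\pi$, a variable $W_0\sim\pi_W$, and i.i.d.\ families $(Z'_{k,i})$, $(W_k^*)$, $(U_k)$ with laws $\mathbf N(0,1)$, $\pi_{W^*}$ and uniform. All of these are independent. In dimension $d$, start from $Y_0=(X_{0,1},\dots,X_{0,d},W_0)$. At step $k$, use $W_k^*$, $U_k$ and $Z_{k,i}=Z'_{k,i}$ for $2\le i\le d$. Together with $Y_k$ these determine $A_k$, after which we set
\[
\lambda Z_{k,1}=\begin{cases}\overline B(\tau_k+h)-\overline B(\tau_k)&\text{if }A_k=1,\\ \lambda Z'_{k,1}&\text{if }A_k=0.\end{cases}
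\]

This construction gives the chain its correct law. Indeed, let $\mathcal H_k$ be generated by $Y_0,\omega_0,\dots,\omega_{k-1}$ and the components of $\omega_k$ other than $Z_{k,1}$. These components are independent of the past. Up to this point the construction has not read $Z'_{k,1}$, and has read only the first $N_k$ increments of $\overline B$ on the grid $h\mathbb N$. So for $E\in\mathcal H_k$, the event $E\cap\{N_k=m\}$ is independent of the pair $(\overline B(mh+h)-\overline B(mh),Z'_{k,1})$. As $A_k$ is $\mathcal H_k$-measurable, $Z_{k,1}$ is standard Gaussian and independent of $\mathcal H_k$.

Equation \eqref{eq.euler} now reads
\begin{equation}\label{eq.coupled}
X_{k,1}=X_{0,1}+\frac12\sum_{j<k}(\tau_{j+1}-\tau_j)\,\ell'(X_{j,1})+\overline B(\tau_k)+e_k .
\end{equation}

\subsubsection{The coordinate stays close to the diffusion}

Let $K=\sup|\ell''|$. Since $\ell'$ is Lipschitz, Picard iteration gives a unique continuous solution of
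\begin{equation}\label{eq.unit}
\Vb(t)=X_{0,1}+\frac12\int_0^t\ell'(\Vb(u))\,du+\overline B(t).
\end{equation}
It does not depend on $d$, and $V_t=\Vb(J(\mu)t)$ solves \eqref{eq.sde} with $B_t=J(\mu)^{-1/2}\,\overline B(J(\mu)t)$. Let $\rho$ be the modulus of continuity of $\Vb$ on $[0,T_*]$. This interval contains $\tau_k$ for $k\le n$ and $J(\mu)t$ for $t\le T$.

Put $D_k=|X_{k,1}-\Vb(\tau_k)|$. Subtracting \eqref{eq.unit} at time $\tau_k$ from \eqref{eq.coupled}, and using $0\le\tau_{j+1}-\tau_j\le h$, gives
\[
D_k\le|e_k|+\frac{Kh}2\sum_{j<k}\{D_j+\rho(h)\},\qquad k\le n .
\]
By the discrete Gronwall inequality and Proposition \ref{prop.euler},
\[
\max_{k\le n}D_k\le e^{KT_*/2}\Big\{\max_{k\le n}|e_k|+\tfrac12KT_*\,\rho(h)\Big\}\to0\quad\text{in probability}.
\]
Since $J(\mu)=\alpha_{12}hd$ and $hd$ is constant, Proposition \ref{prop.clock} gives
\[
R_d:=\sup_{t\le T}|\tau_{\lfloor dt\rfloor}-J(\mu)t|\le h\max_{k\le n}|N_k-k\alpha_{12}|+h\to0\quad\text{in probability}.
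\]
Consequently
\[
\sup_{t\le T}|V^{(d)}(t)-V_t|\le\max_{k\le n}D_k+\rho(R_d)\to0\quad\text{in probability}.
\]
The Skorokhod distance is at most the uniform distance, so weak convergence follows. \qed

\section{Proof of the maximal inequality}\label{sec.technical}

It remains to prove Lemma \ref{lem.max}. Write $\Gb(y)=\EE_y[G_0]$ and $\bar\eps(y)=\EE_y[\eps_0]$, and decompose
\[
\eps_j=\{\eps_j-\bar\eps(Y_j)\}+\Gb(Y_j)+\{\bar\eps(Y_j)-\Gb(Y_j)\}.
\]
The first terms are martingale differences, so by Doob's inequality they contribute at most $2\sqrt n\,\|\eps_0\|_2$. By stationarity, the third terms contribute at most $n\|\EE[\eps_0-G_0\mid Y_0]\|_1$.

For the middle terms, set
\[
m_j=G(Y_j,Y_{j+1})-\Gb(Y_j),\qquad \widehat m_j=G(Y_{j+1},Y_j)-\Gb(Y_{j+1}).
\]
Antisymmetry gives $m_j+\widehat m_j=-\Gb(Y_j)-\Gb(Y_{j+1})$, and hence
\begin{equation}\label{eq.fb}
2\sum_{j<k}\Gb(Y_j)=\{\Gb(Y_0)-\Gb(Y_k)\}-\sum_{j<k}m_j-\sum_{j<k}\widehat m_j .
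\end{equation}
We bound the $L^2$ norm of the maximum over $1\le k\le n$ of the absolute value of each term on the right.
\begin{itemize}
\item Since $\max_{1\le k\le n}\Gb(Y_k)^2\le\sum_{k=1}^n\Gb(Y_k)^2$, the first contributes at most $2\sqrt n\,\|G_0\|_2$.
\item The $m_j$ are martingale differences, so the second contributes at most $2\sqrt n\,\|G_0\|_2$.
\item By reversibility, $(\widehat m_{n-1},\dots,\widehat m_0)$ has the law of $(m_0,\dots,m_{n-1})$. The third term is a difference of two partial sums of this reversed sequence, so it contributes at most $4\sqrt n\,\|G_0\|_2$.
\end{itemize}
Adding these bounds and dividing \eqref{eq.fb} by two, we find that the middle terms contribute at most $4\sqrt n\,\|G_0\|_2$. \qed

\end{document}
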